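\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IND}[1]{{#1}\text{-}\mathrm{IND}}
\newcommand{\GIND}[1]{{#1}\text{-}\mathrm{GIND}^{R}}
\newcommand{\SA}[1]{{#1}\text{-}\mathrm{SA}}
\newcommand{\SkI}{\mathrm{SkI}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\skE}{\sk^{\exists}}
\newcommand{\cnf}{\mathit{CNF}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Bit}{\mathrm{Bit}}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\tog}{\mathrm{tog}}
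\newcommand{\wrap}{\mathrm{wrap}}
\newcommand{\rev}{\mathrm{rev}}

\title{The strength of Skolem symbols in induction formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what saturation-based provers gain from Skolem symbols in induction formulas.
Unrestricted induction with Skolem symbols is conservative over Skolem-free induction, for all theories in a given language, exactly if that language contains, besides zero and successor, only constants and predicates of arity at most one.
In every other language, no finite set of sound axiom schemata implies its Skolem-free consequences.
We also extend the Skolem-free characterization of Hetzl and Vierling to existential and universal induction formulas in which the Skolem functions of a $\forall\exists$ input occur without restriction, and we show that this fails with one quantifier alternation.
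Both questions posed by Hetzl and Vierling have negative answers.
\end{abstract}

\section{Introduction}

A saturation prover can be equipped with induction by letting it add induction axioms to its search space, as in \cite{Cru17,RV19}.
The prover works on a Skolemized problem, so its induction formulas may contain Skolem symbols.
Skolemization is conservative over a fixed set of axioms, but here it also creates new instances of a schema.
To compare such a prover with a theory of induction, one has to know what these instances contribute.

Hetzl and Vierling \cite{HV23} began the study of this problem, within a research program that is developed further in \cite{Vie24}.
They characterize a prover with an unrestricted induction rule by the theory consisting of all Skolem axioms and induction for all formulas with Skolem symbols.
They show that this theory is conservative over Skolem-free induction if Skolem functions are definable in every model, and ask whether it is always conservative \cite[Question~4.14]{HV23}.
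Their main theorem concerns a restricted rule: if Skolem symbols occur only in ground terms of the induction formulas, then the prover is equivalent to Skolem-free induction with parameters.
Actual provers do not restrict the Skolem symbols of the input in this way, and a second question proposes a characterization for that case \cite[Question~5.24]{HV23}.
We know of no earlier answer to either question.

In this article we determine the languages for which the first question has a positive answer.
One additional unary function or one binary predicate makes conservativity fail.
The failure cannot be repaired by a stronger induction principle, since no finite set of schemata that are true in the natural numbers proves everything that the prover proves.
For the restricted rule we allow the Skolem symbols of the input to occur anywhere.
Induction formulas with one quantifier block then never take the prover beyond Skolem-free induction, whereas formulas with two blocks can.
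For $\forall_2$ inputs and one block we obtain an exact characterization.

Extensions of schemata to choice operators are familiar from set theory; see \cite{Han90}, and \cite{Gla23} for a non-conservativity result over Zermelo's theory with choice.
Otto \cite{Ott00} showed that a choice operator adds expressive power over finite structures.
Our positive results use forcing with finite partial functions, which Paris and Wilkie \cite{PW85} applied to existential induction (see also \cite{AM15}) and Avigad \cite{Avi03} applied to Skolem functions.
They also use the idea of Winkler's generic Skolemization \cite{Win75}, which is studied further in \cite{Nub04,KR18}.
Our negative result adapts the parity constructions of Cai, F\"urer and Immerman \cite{CFI92} and Hella \cite{Hel96} to a nonstandard model of arithmetic, with a locality argument in the style of Gaifman \cite{Gai82}.

Section~\ref{sec:prelim} fixes the notation and states the results of \cite{HV23} that we use.
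In Section~\ref{sec:generic} we construct Skolem functions that preserve induction.
Section~\ref{sec:unprov} presents a principle that is provable with Skolem functions but escapes any given finite set of sound schemata.
Section~\ref{sec:unrestricted} combines the two into the classification of languages (see Theorem~\ref{thm:main}).
Finally, Section~\ref{sec:restricted} treats the restricted rule (see Theorem~\ref{thm:restricted}) and answers the second question (see Proposition~\ref{pro:open}).

\section{Preliminary Definitions}\label{sec:prelim}

We adopt the notation of \cite{HV23}, and our references to that article follow the numbering of its arXiv version.
Section~\ref{sec:prelim:sk} recalls Skolemization and induction, Section~\ref{sec:prelim:sat} recalls the induction rules, and Section~\ref{sec:prelim:sch} defines schemata.

\subsection{Skolemization and induction}\label{sec:prelim:sk}

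Logic is classical and single-sorted, with equality.
Languages are countable and include $L_0=\{0,s\}$.
We write $\Fm(L)$, $\Open(L)$, $\exists_n(L)$ and $\forall_n(L)$ for the set of all $L$ formulas, the quantifier-free ones, and the usual prenex classes.
The induction axiom $I_x\varphi$ is the universal closure of
\[
 \varphi(0)\wedge\forall x(\varphi(x)\to\varphi(sx))\to\forall x\,\varphi(x).
\]
The set $\IND{\Gamma}$ consists of these axioms for $\varphi\in\Gamma$, and $\IND{L}$ stands for $\IND{\Fm(L)}$.

A formula $Qx\,\varphi(x,\vec y)$ with free variables $\vec y$ has its own Skolem symbol $\mathfrak s_{Qx\varphi}$.
The Skolem axiom of this symbol is the universal closure of
\[
 \exists x\,\varphi\to\varphi(\mathfrak s_{\exists x\varphi}(\vec y),\vec y)
 \qquad\text{or}\qquad
 \varphi(\mathfrak s_{\forall x\varphi}(\vec y),\vec y)\to\forall x\,\varphi .
\]
Adding the Skolem symbols of all $L$ formulas to $L$ gives $\sk(L)$, and $\sk^\omega(L)$ is the union of the iterates $\sk^i(L)$.
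The stage of a symbol is the least $i$ at which it appears.
The language $L$ is Skolem-free if it contains none of the Skolem symbols so generated, and $\SA{L}$ is the set of their axioms.
We abbreviate
\[
 \SkI(L):=\SA{L}+\IND{\sk^\omega(L)} .
\]
The Skolem form $\skE(\varphi)$ replaces, from the outside inwards, the positive existential and negative universal quantifiers of $\varphi$ by their Skolem terms.
It implies $\varphi$, and it is equivalent to $\varphi$ over $\SA{L}$.
The symbols introduced in computing $\skE(T)$ for the input theory $T$ are the \emph{initial} Skolem symbols.

\subsection{Saturation systems}\label{sec:prelim:sat}

Throughout, $\Sys$ is a sound and refutationally complete saturation system.
That is, it derives only logical consequences of a clause set, in the language of that set, and it refutes every inconsistent clause set.
We say that a system \emph{refutes $T$} if it refutes the clause set $\cnf(\skE(T))$.

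The unrestricted rule $\mathrm{IND}^R$ adds $\cnf(\skE(I_x\varphi))$ for any formula $\varphi$ in the language of the current clauses.
The restricted rule $\GIND{\Gamma}$ adds $\cnf(\skE(I_x\gamma(x,\vec t)))$, where $\gamma(x,\vec z)\in\Gamma$ and $\vec t$ are ground terms of that language.

\begin{theorem}[Hetzl and Vierling]\label{thm:HV}
Let $T$ be a theory whose language $L$ is Skolem-free.
\begin{enumerate}[label=(\roman*)]
\item $\Sys+\mathrm{IND}^R$ refutes $T$ if and only if $T+\SkI(L)$ is inconsistent.
\item For $\Gamma\subseteq\Fm(L)$, the system $\Sys+\GIND{\Gamma}$ refutes $T$ if and only if $T+\IND{\Gamma}$ is inconsistent.
\item For $\Gamma\subseteq\Fm(L(\skE(T)))$, if $\skE(T)+\IND{\Gamma}$ is inconsistent, then $\Sys+\GIND{\Gamma}$ refutes $T$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Theorems 4.11 and 5.23 of \cite{HV23}.
Part (iii) is Propositions 5.4 and 5.21 there, applied to $\skE(T)$.
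In the other direction we use the following observation.

\begin{lemma}\label{lem:block}
Let $T$ be an $L$ theory and $\Gamma\subseteq\Fm(\sk^\omega(L))$.
If $\SA{L}+T+\IND{\Gamma}$ is consistent, then $\Sys+\GIND{\Gamma}$ does not refute $T$.
\end{lemma}
\begin{proof}
In a model of this theory every formula is equivalent to its Skolem form.
Hence every derivable clause is true in it.
\end{proof}

\subsection{Schemata}\label{sec:prelim:sch}

In order to speak about all possible replacements of the induction schema, we use schemata in the sense of Vaught \cite{Vau67}.

\begin{definition}
A \emph{schema} is a sentence over $L_0$ and some further predicate symbols, called placeholders, which are applied to variables only.
It is \emph{sound} if it holds in every expansion of $(\mathbb N,0,s)$.
It has \emph{width} at most $r$ if it uses at most $r$ variables and its placeholders have arity at most $r$.
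Its \emph{$L$ instances} arise by substituting $L$ formulas, possibly with additional free variables, for the placeholders and taking the universal closure.
\end{definition}

After unnesting terms, induction, double induction and the successor axioms are sound schemata.
Finite sets of schemata would gain nothing from being allowed to mention symbols of $L$: we can replace these symbols by placeholders, using graphs and a functionality hypothesis for function symbols.

\section{Generic Skolem functions}\label{sec:generic}

In this section we build Skolem functions by finite approximations.
Section~\ref{sec:generic:one} shows that this preserves induction for one block of quantifiers.
Section~\ref{sec:generic:uf} gives a condition under which it preserves full induction.

\subsection{One block of quantifiers}\label{sec:generic:one}

Let $M$ be a countable $L$ structure, and let $\Gamma$ be either $\exists_1(L)$ or $\Fm(L)$.
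Let $F$ be a countable set of new function symbols.
We allow tuple-valued symbols as abbreviations for tuples of symbols.
For every $f\in F$ we are given a formula $A_f(\vec y,\vec z)\in\Gamma$ with $M\models\forall\vec y\,\exists\vec z\,A_f$.

\begin{definition}
A \emph{query} is a pair $(f,\vec a)$ with $f\in F$ and $\vec a$ a tuple of arguments from $M$.
An \emph{answer} to it is a tuple $\vec b$ with $M\models A_f(\vec a,\vec b)$.
A \emph{condition} is a function assigning answers to finitely many queries.
Two conditions are \emph{compatible} if their union is a function.
A function $G$ assigning answers to all queries determines an expansion $M_G$ of $M$ to $L\cup F$.
\end{definition}

A set of conditions is dense if every condition has an extension in it.
A statement holds \emph{for generic $G$} if there are countably many dense sets such that it holds whenever $G$ includes a member of each.
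Such a $G$ exists, as the union of a suitable chain of conditions.

\begin{definition}
The class $\Gamma[F]$ consists of the formulas
\[
 \theta(\vec x)=\exists\vec w\Big(\gamma(\vec x,\vec w)\wedge\bigwedge_{i=1}^m f_i(\vec y_i)=\vec z_i\Big),
\]
where $\gamma\in\Gamma$, $f_i\in F$, and the variables $\vec y_i,\vec z_i$ are among $\vec w$.
Take values of $\vec w$ that satisfy $\gamma(\vec a,\vec w)$ in $M$.
If the list of assignments $(f_i,\vec y_i)\mapsto\vec z_i$, $i=1,\dots,m$, forms a condition, we call it a \emph{certificate} for $\theta(\vec a)$.
\end{definition}

Up to logical equivalence, $\Gamma[F]$ includes $\Gamma$ and $\exists_1(L\cup F)$ and is closed under $\wedge$, $\vee$ and $\exists$.
We have $M_G\models\theta(\vec a)$ exactly if $G$ includes a certificate for $\theta(\vec a)$.
For a condition $p$, the statement
\[
 \theta^p(\vec x):\quad\text{some certificate for $\theta(\vec x)$ is compatible with $p$}
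\]
is expressed by a $\Gamma$ formula with the entries of $p$ as parameters.
Indeed, it suffices to replace the equations $f_i(\vec y_i)=\vec z_i$ by $A_{f_i}(\vec y_i,\vec z_i)$ and to add that equal queries, in the list or in $p$, receive equal answers.
This formula depends only on $\theta$ and on the list of symbols in the queries of $p$.

We write $\neg\Gamma$ for the set of negations of $\Gamma$ formulas.
The next argument is essentially that of Paris and Wilkie \cite{PW85}.

\begin{lemma}\label{lem:forcing}
For generic $G$, if $M\models\IND{\Gamma}$ then $M_G\models\IND{\Gamma[F]}$, and if $M\models\IND{(\neg\Gamma)}$ then $M_G\models\IND{(\neg\Gamma[F])}$.
\end{lemma}
\begin{proof}
Fix $\theta(x)\in\Gamma[F]$ with parameters, and $b\in M$.
For the first claim it suffices to extend an arbitrary condition $p$ so that, for every $G$ including the extension, $M_G$ satisfies
\[
 \neg\theta(0)\vee\theta(b)\vee\exists x(\theta(x)\wedge\neg\theta(sx)).
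\]
If $\theta^p(0)$ fails, then $p$ itself will do.
If $\theta^p(b)$ holds, we add a certificate for $\theta(b)$.
Otherwise induction in $M$ gives an $a$ with $\theta^p(a)$ and $\neg\theta^p(sa)$, and we add a certificate for $\theta(a)$.

For the second claim we need $\theta(0)\vee\neg\theta(b)\vee\exists x(\neg\theta(x)\wedge\theta(sx))$.
If $\theta^p(0)$ holds, we add a certificate for $\theta(0)$.
If $\theta^p(b)$ fails, we keep $p$.
Otherwise induction for $\neg\theta^p$ gives an $a$ with $\neg\theta^p(a)$ and $\theta^p(sa)$, and we add a certificate for $\theta(sa)$.
\end{proof}

\subsection{Uniformly finite structures}\label{sec:generic:uf}

A structure is \emph{uniformly finite} if for every formula $\varphi(x,\vec y)$ there is a bound on the sizes of the finite sets defined by the instances $\varphi(x,\vec b)$.
This is also called elimination of $\exists^\infty$.
In this subsection $M$ is uniformly finite and $\Gamma=\Fm(L)$.
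The following two lemmas reprove what we need of the theory of generic Skolemization \cite{Win75,Nub04}.

A \emph{cover} of $Y\subseteq M^{n_1}\times\dots\times M^{n_k}$ is a list of sets $H_i\subseteq M^{n_i}$ such that every $(y_1,\dots,y_k)\in Y$ has $y_i\in H_i$ for some $i$.
Its size is $\sum_i|H_i|$.

\begin{lemma}\label{lem:cover}
For every definable family of relations $Y$ there is an $N$ such that each member with a finite cover has a cover of size at most $N$.
\end{lemma}
\begin{proof}
We use induction on $k$.
For $k=1$, apply uniform finiteness to the coordinate projections.
Let $k>1$ and let $H_1,\dots,H_k$ be a finite cover of $Y$.
Let $Z$ be the set of values of $y_k$ whose fibre in $Y$ has no finite cover.
By the induction hypothesis $Z$ is definable, uniformly in the parameters.
Since $Z\subseteq H_k$, it is finite and hence of bounded size.

The union of the remaining fibres has a finite cover, consisting of $H_1,\dots,H_{k-1}$ together with covers of the finitely many fibres over $H_k\setminus Z$.
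By the induction hypothesis it has a cover of bounded size.
This cover and $Z$ together cover $Y$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\theta(x,\vec v)\in\Gamma[F]$.
There is an $N$ such that the following holds for generic $G$.
Whenever $\theta(x,\vec b)$ defines a finite set in $M_G$, there are $X'\subseteq M$ and $p\subseteq G$, both of size at most $N$, such that $p$ uses only symbols of $\theta$ and $M\models\neg\theta^p(a,\vec b)$ for all $a\notin X'$.
\end{lemma}
\begin{proof}
For each $\vec b$ and each finite $X\subseteq M$, consider the conditions that either include a certificate for some $\theta(a,\vec b)$ with $a\notin X$, or are incompatible with all such certificates.
They form a dense set.
So if $\theta(x,\vec b)$ defines the finite set $X$ in $M_G$, then some condition $p^*\subseteq G$ is incompatible with all these certificates.

Let $m$ be as in the definition of $\theta$.
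For $j\le m+1$ we construct $X_j\subseteq M$ and $p_j\subseteq G$, of size bounded independently of $\vec b$, with $p_j$ using only symbols of $\theta$.
Call a certificate for $\theta(a,\vec b)$ \emph{$j$-live} if $a\notin X_j$ and it is compatible with $p_j$.
We ensure that at least $j$ of the $m$ listed queries of each $j$-live certificate lie in the domain of $p_j$.
Then there is no $(m+1)$-live certificate, and $X_{m+1},p_{m+1}$ are as required.

Start with $X_0=p_0=\varnothing$.
Given $X_j$, $p_j$ and $I\subseteq\{1,\dots,m\}$, let $Y_I$ be the set of tuples $(a,(\vec y_i)_{i\in I})$ arising from those $j$-live certificates whose queries outside the domain of $p_j$ are exactly the ones indexed by $I$.
As $\vec b$ varies, these relations belong to finitely many definable families of $M$.
If $a\notin X$, such a certificate disagrees with $p^*$ on some query.
That query is outside the domain of $p_j$, because $p_j$ is compatible with both.
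Thus $X$ and the domain of $p^*$ provide a finite cover of $Y_I$.

By Lemma~\ref{lem:cover}, each $Y_I$ has a cover of bounded size.
We add the first components of these covers to $X_j$, and we extend $p_j$ according to $G$ on the queries given by the other components.
Every certificate that is still live has a further query in the domain of $p_{j+1}$.
\end{proof}

\begin{proposition}\label{pro:uf}
Let $L$ be Skolem-free.
Every countable uniformly finite model of $\IND{L}$ has an expansion to a model of $\SkI(L)$.
\end{proposition}
\begin{proof}
If the model $M$ is finite, then all its elements are numerals and any Skolem expansion will do.
Let $M$ be infinite.
Let $F$ consist of the Skolem symbols of stage one, and let $A_f(\vec y,z)$ say that the value $z$ satisfies the Skolem axiom of $f$ at $\vec y$.
Take a generic $G$.

Let $\theta(\vec v)\in\Gamma[F]$, and apply Lemma~\ref{lem:bounded} with a dummy variable $x$.
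It shows that $M_G\models\neg\theta(\vec b)$ exactly if $\neg\theta^p(\vec b)$ holds for some $p\subseteq G$ of size at most $N$ over the symbols of $\theta$.
The latter statement is a finite disjunction of $\Gamma[F]$ formulas.
Hence every $\sk(L)$ formula is equivalent in $M_G$ to a $\Gamma[F]$ formula.
It follows that $M_G$ satisfies $\IND{\sk(L)}$, by Lemma~\ref{lem:forcing}, and is uniformly finite, by Lemma~\ref{lem:bounded}.

We may therefore repeat the construction over $M_G$ with the symbols of stage two, and so on.
The domain never changes, and each axiom of $\SkI(L)$ involves only finitely many stages.
\end{proof}

\section{Unprovability}\label{sec:unprov}

We now construct structures that cannot be expanded in this way.
Section~\ref{sec:parity} introduces theories that are refuted by induction with Skolem functions.
Section~\ref{sec:model} builds models of these theories from one unary function, and Section~\ref{sec:sound} shows that the models satisfy all sound schemata of a prescribed width.

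\subsection{A parity principle}\label{sec:parity}

Suppose that every edge of a square grid on a torus carries a bit.
Since each edge borders two squares, it is impossible that exactly one square has an odd sum.
In our version the bit of an edge is determined only after labels for its two ends have been chosen.
Skolem functions make all these choices at once.

For a natural number $c\ge1$ let $\mathbb N_c$ be the expansion of $(\mathbb N,0,s)$ by a constant for $c$ and by the following symbols.
\begin{itemize}
\item $x\prec y$ holds if $x<y\le c$.
\item $\Bit(w,j)$ holds if $w<2^{c+1}$ and the $j$-th binary digit of $w$ is $1$.
\item For $j\le c$, $\tog(w,j)$ is the $w'<2^{c+1}$ for which $\Bit(w',\cdot)$ and $\Bit(w,\cdot)$ differ exactly at $j$. For $j>c$ it is $0$.
\item $\wrap(x)$ is $x$ if $x<c$ and $0$ otherwise, and $\rev(x)=\max(c-x,0)$.
\end{itemize}
Let $U$ be the set of $\forall_1$ sentences that hold in every $\mathbb N_c$.
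We write $\oplus$ for exclusive disjunction.

\begin{definition}
Let $n\ge1$, and let all tuples $\vec y$ below have length $n$.
The $\forall_2$ theory $T_n$ consists of $U$, the axiom
\begin{equation}\label{ax:total}
 \forall i,j\,\exists\vec y\ \Lab(i,j,\vec y),\tag{P1}
\end{equation}
and the universal closure of
\begin{multline}\label{ax:square}
 i\prec c\wedge j\prec c\wedge\bigwedge_{a,b\in\{0,1\}}\Lab(\wrap(s^ai),\wrap(s^bj),\vec y_{ab})\to{}\\
 \Big(\big(\Hor(\vec y_{00},\vec y_{10})\oplus\Hor(\vec y_{01},\vec y_{11})\oplus\Ver(\vec y_{00},\vec y_{01})\oplus\Ver(\vec y_{10},\vec y_{11})\big)\\
 \leftrightarrow(i=0\wedge j=0)\Big).\tag{P2}
\end{multline}
\end{definition}

\begin{lemma}\label{lem:refute}
Let $L'=L(\skE(T_n))$.
Then $\skE(T_n)$ is inconsistent with $\IND{\exists_2(L')}$, and also with $\IND{\forall_2(L')}$.
\end{lemma}
\begin{proof}
We use the facts in $U$ freely.
Either schema proves, for every $\exists_2$ formula $\theta$,
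\begin{equation}\label{eq:bind}
 \theta(0)\wedge\forall x(x\prec c\wedge\theta(x)\to\theta(sx))\to\theta(c).
\end{equation}
With the first schema, use induction on $(x\prec c\vee x=c)\to\theta(x)$.
With the second, assume $\neg\theta(c)$, use induction on $\neg\theta(\rev(x))$, and put $x=c$.

Let $\vec f(i,j)$ be the Skolem terms of \eqref{ax:total}, and put
\begin{gather*}
 \ell(i,j):=\vec f(\wrap(i),\wrap(j)),\\
 H(i,j):=\Hor(\ell(i,j),\ell(si,j)),\qquad V(i,j):=\Ver(\ell(i,j),\ell(i,sj)).
\end{gather*}
Then $H(i,c)\leftrightarrow H(i,0)$ and $V(c,j)\leftrightarrow V(0,j)$.
For $i,j\prec c$, axiom \eqref{ax:square} gives
\begin{equation}\label{eq:square}
 \big(H(i,j)\oplus H(i,sj)\oplus V(i,j)\oplus V(si,j)\big)\leftrightarrow(i=0\wedge j=0).
\end{equation}
The following formula says that $w$ records the partial sums of column $i$ up to $x$:
\[
 C(w,i,x):=\neg\Bit(w,0)\wedge\forall j\prec x\,\big(\Bit(w,sj)\leftrightarrow(\Bit(w,j)\oplus V(i,j))\big).
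\]
We have $C(0,i,0)$.
If $x\prec c$ and $C(w,i,x)$, then one of $w$ and $\tog(w,sx)$ satisfies $C(\cdot,i,sx)$.
By \eqref{eq:bind} we obtain $\exists w\,C(w,i,c)$ for every $i$.

Next suppose that $i\prec c$, $C(w,i,c)$ and $C(w',si,c)$.
The open formula
\[
 \big(\Bit(w,x)\oplus\Bit(w',x)\oplus H(i,0)\oplus H(i,x)\big)\leftrightarrow(i=0\wedge x\ne0)
\]
satisfies the premises of \eqref{eq:bind}, by \eqref{eq:square}.
At $x=c$ it says that $\Bit(w,c)$ and $\Bit(w',c)$ differ exactly if $i=0$.

Finally, fix $w_0$ with $C(w_0,0,c)$.
By the two preceding steps, \eqref{eq:bind} applies to
\[
 \theta(i):=\exists w\Big(C(w,i,c)\wedge\big((\Bit(w,c)\oplus\Bit(w_0,c))\leftrightarrow i\ne0\big)\Big).
\]
This gives a $w$ with $C(w,c,c)$ and $\Bit(w,c)\oplus\Bit(w_0,c)$.
But $C(w,c,c)$ is equivalent to $C(w,0,c)$.
Applying \eqref{eq:bind} to $\Bit(w,x)\leftrightarrow\Bit(w_0,x)$ yields a contradiction.
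\end{proof}

By compactness we can fix a finite $T_n^0\subseteq T_n$, with the same language and containing \eqref{ax:total}, for which both assertions of the lemma remain true.

\subsection{Models with one unary function}\label{sec:model}

Fix $r\ge1$, and let $d=2r+1$ and $n=d^2$.
We call the elements of $K=\{1,\dots,d\}$ \emph{colours}.
Let $\NN$ be a proper elementary extension of $(\mathbb N,0,s,+,\cdot)$, and let $c\in\NN$ be nonstandard.
A relation is \emph{internal} if it is definable in $\NN$ with parameters.
We interpret $\prec$, $\Bit$, $\tog$, $\wrap$ and $\rev$ in $\NN$ by their definitions above.
By elementarity they satisfy $U$.

The \emph{points} of the torus are the pairs $(i,j)$ with $i,j<c$.
Each point is the source of a horizontal edge to $(i+1,j)$ and a vertical edge to $(i,j+1)$, with coordinates taken modulo $c$.
All sums of bits are taken modulo $2$.

\begin{definition}
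A \emph{switch} is a pair $(u,k)$ of a point and a colour, or a pair $(e,\{k,l\})$ of an edge and two distinct colours.
A \emph{check} is a pair $q=(e,k)$ of an edge and a colour.
If $e$ has ends $u$ and $v$, then
\[
 S(q):=\{(u,k),(v,k)\}\cup\{(e,\{k,l\})\mid l\ne k\}.
\]
The \emph{position} of a switch or check is its point, or the source of its edge.
A \emph{flip} is a function $h$, not necessarily internal, from switches to bits.
We put $\delta h(q):=\sum_{p\in S(q)}h(p)$.
\end{definition}

For an edge $e$ with ends $u$ and $v$ we have
\begin{equation}\label{eq:sum}
 \sum_k\delta h(e,k)=\sum_kh(u,k)+\sum_kh(v,k).
\end{equation}
Changing $h$ at $(e,\{k,l\})$ changes $\delta h$ exactly at $(e,k)$ and $(e,l)$.
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $K'\subseteq K$ has even size, then we can change $\delta h$ exactly at the checks $(e,k)$ with $k\in K'$ by changing $h$ only at switches $(e,\{k,l\})$ with $k,l\in K'$.
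\end{itemize}

For a function $\lambda$ from checks to bits let $\bar\lambda(e):=\sum_k\lambda(e,k)$.
We call $\lambda$ \emph{twisted} if the sum of $\bar\lambda$ around the unit square with lower left corner $(i,j)$ is $1$ for $(i,j)=(0,0)$ and $0$ otherwise.
By \eqref{eq:sum}, if $\lambda$ is twisted then so is $\lambda+\delta h$.

Let $e_i$ be the vertical edge with source $(i,0)$.
Let $\lambda_0$ take the value $1$ exactly at the checks $(e_i,1)$ with $i\ge1$ \emph{standard}.
Then $\lambda_0$ is twisted, because there is no last standard number.

We encode $\lambda$ by a set of \emph{records}, each of which has a list of \emph{fields}.
\begin{enumerate}[label=(\alph*)]
\item For every pair in $\prec$, in $\Bit$, or in $\{(x,c-x)\mid x\le c\}$ there is a record. Its fields are a tag and the two entries of the pair.
\item For every switch $p$ and bit $b$ there is a record $[p,b]$. Its fields are a tag and the coordinates of the position of $p$.
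\item For every check $q$ and function $\alpha\colon S(q)\to\{0,1\}$ there is a record $[q,\alpha]$. Its fields are a tag, the coordinates of the position of $q$, the \emph{value} $\lambda(q)+\sum_{p\in S(q)}\alpha(p)$, and the records $[p,\alpha(p)]$ for $p\in S(q)$, listed in the order source, target, remaining colours.
\end{enumerate}
The tag is a standard number, taken from a finite set, that specifies the type of the record.
In case (a) it also specifies the relation.
In cases (b) and (c) it specifies the colours and the direction of the edge, if there is one.
It does not depend on $b$ or $\alpha$.

The set of records does not depend on $\lambda$ and has an internal enumeration.
We identify the $m$-th record with the number $x=(m+2)2^{c+1}$, and we call the interval $[x-2^c,x+2^c)$ its \emph{block}.
The blocks are pairwise disjoint and lie above $2^{c+1}$.

\begin{definition}
The structure $M_\lambda$ is $(\NN,0,s,g)$, where $g(x+m)$ is the $m$-th field of $x$ whenever $x$ is a record with at least $m\ge1$ fields, and $g(y)=y$ for all other $y$.
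Its language is $\{0,s,g\}$.
\end{definition}

A flip $h$ induces an involution $\hat h$ of $\NN$.
For every standard integer $m$ it maps
\[
 [p,b]+m\mapsto[p,b+h(p)]+m,\qquad [q,\alpha]+m\mapsto[q,\alpha+h|_{S(q)}]+m,
\]
and it fixes everything else.
It fixes $0$ and commutes with $s$.
The value of $[q,\alpha+h|_{S(q)}]$ with respect to $\lambda+\delta h$ equals the value of $[q,\alpha]$ with respect to $\lambda$.
Therefore
\begin{equation}\label{eq:iso}
 \hat h\colon M_\lambda\to M_{\lambda+\delta h}\quad\text{is an isomorphism.}
\end{equation}

\begin{lemma}\label{lem:interpret}
If $\lambda$ is twisted, then $(\NN,0,s)$ has an expansion to a model of $T_n$ that is definable in $M_\lambda$ without parameters.
\end{lemma}
\begin{proof}
The records are the $x$ with $g(x)=x$ and $g(sx)\ne sx$, and their fields are read off by the terms $g(s^mx)$.
The records of type (a) define $\prec$, $\Bit$ and $\rev$.
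From these we can define $c$, $\wrap$ and $\tog$.

Each point $u$ is the position of $d+2\binom d2=n$ switches.
A \emph{label} of $u$ is a tuple that lists, in the order of the tags, one record $[p,b_p]$ for each of these switches.
Let $\Lab(i,j,\vec y)$ say that $\vec y$ is a label of $(\wrap(i),\wrap(j))$.
This is definable and satisfies \eqref{ax:total}.

Let $\vec y$ and $\vec y\,'$ be labels of the source and the target of an edge $e$.
For each colour $k$ there is exactly one record $[(e,k),\alpha]$ whose fields $[p,\alpha(p)]$ all occur in the two labels.
Let $\Hor(\vec y,\vec y\,')$ or $\Ver(\vec y,\vec y\,')$, according to the direction of $e$, say that the values of these $d$ records sum to $1$.
This is definable as well.
The sum equals $\bar\lambda(e)+\|\vec y\|+\|\vec y\,'\|$, where $\|\vec y\|=\sum_kb_{(u,k)}$ for a label $\vec y$ of $u$.
Around a square each term $\|\vec y\|$ occurs twice, so \eqref{ax:square} holds because $\lambda$ is twisted.
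\end{proof}

\subsection{Sound schemata}\label{sec:sound}

We first show that a formula depends only on a finite part of $\lambda$.
The elements of the block of $[p,b]$ or $[q,\alpha]$ are given the position of $p$ or $q$, and all other elements of $\NN$ the position $(0,0)$.
This assignment is internal and is preserved by every $\hat h$.
The distance between two points is the maximum of the cyclic distances of their coordinates.

For standard $\rho$ let $N_\rho(\vec a)$ be the set of points within distance $\rho$ of $(0,0)$ or of the position of some $a_i$.
An edge is \emph{inside} a set $N$ of points if both its ends are in $N$, and $\lambda|N$ is the restriction of $\lambda$ to the checks of such edges.
Note that $\lambda|N_\rho(\vec a)$ is a function with a standard finite number of arguments, and so is coded in $\NN$.

\begin{lemma}\label{lem:local}
For every $\{0,s,g\}$ formula $\varphi(\vec x)$ there are a standard $\rho\ge1$ and an internal relation $\Phi$ such that, for all twisted $\lambda$ and all $\vec a$,
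\[
 M_\lambda\models\varphi(\vec a)\iff\Phi\big(\vec a,\lambda|N_\rho(\vec a)\big).
\]
\end{lemma}
\begin{proof}
We unnest terms and use induction on $\varphi$.
For atoms $\rho=1$ suffices, and for connectives we take the larger radius.
Suppose that $\rho$ and $\Phi$ work for $\varphi(\vec x,y)$.
We show that $3\rho+1$ works for $\exists y\,\varphi$.

If the position of $b$ lies in $N_{2\rho+1}(\vec a)$, then $N_\rho(\vec a,b)\subseteq N_{3\rho+1}(\vec a)$.
So the existence of such a witness is an internal property of $\vec a$ and $\lambda|N_{3\rho+1}(\vec a)$.

Now let $u$ be a point outside $N_{2\rho+1}(\vec a)$, and let $B_u$ be the set of points within distance $\rho$ of $u$.
Then $B_u$ is disjoint from $N_\rho(\vec a)$, and no edge joins the two sets.
Moreover $B_u$ is a finite planar grid in which $\bar\lambda$ sums to $0$ around every square.
Hence there is a function $\eta$ from $B_u$ to bits such that $\bar\lambda(e)=\eta(v)+\eta(v')$ for every edge $e$ inside $B_u$ with ends $v,v'$.
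Put $h(v,1)=\eta(v)$ for $v\in B_u$ and $h=0$ elsewhere, and then apply $(*)$ to each edge inside $B_u$.
This gives a flip $h$, supported on points of $B_u$ and edges inside $B_u$, with $(\lambda+\delta h)|B_u=0$.

The map $\hat h$ fixes $\vec a$, and $\lambda+\delta h$ agrees with $\lambda$ inside $N_\rho(\vec a)$.
By \eqref{eq:iso} and the induction hypothesis for $\lambda+\delta h$, every $b$ with position $u$ satisfies
\[
 M_\lambda\models\varphi(\vec a,b)\iff\Phi\big(\vec a,\hat hb,\ \lambda|N_\rho(\vec a)\cup0|B_u\big).
\]
Since $\hat h$ permutes the elements with position $u$, there is a witness with position $u$ exactly if $\Phi(\vec a,b,\lambda|N_\rho(\vec a)\cup0|B_u)$ holds for some $b$ with position $u$.
That this is so for some $u\notin N_{2\rho+1}(\vec a)$ is an internal property of $\vec a$ and $\lambda|N_\rho(\vec a)$.
\end{proof}

Not all definable relations of $M_{\lambda_0}$ are internal.
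However, a sentence with $r$ variables always overlooks some colour, and we can move $\lambda_0$ to that colour.

\begin{proposition}\label{pro:sound}
The structure $M_{\lambda_0}$ satisfies every $\{0,s,g\}$ instance of every sound schema of width at most $r$.
\end{proposition}
\begin{proof}
Let $\vec P$ be finitely many relations of arity at most $r$ that are definable in $M_{\lambda_0}$ with parameters $\vec b$.
We construct internal relations $\vec P^\circ$ such that $(\NN,0,s,\vec P)$ and $(\NN,0,s,\vec P^\circ)$ satisfy the same schemata of width at most $r$.
This suffices, since by elementarity a sound schema holds for all internal relations.

Call the points of $N_1(\vec b)$, the edges inside it, and their switches and checks \emph{frozen}.
If a flip $h$ vanishes on the frozen switches, then $\hat h$ fixes $\vec b$ and $\delta h$ vanishes on the frozen checks.

Let $J\subsetneq K$.
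A \emph{$J$-switch} is a switch with at least one colour in $J$.
Let $D_J$ be obtained from $\NN$ by removing the blocks of the records $[p,b]$ where $p$ is not a $J$-switch, and of the records $[(e,k),\alpha]$ with $k\notin J$.
The set $D_J$ is internal.
Every $\hat h$ permutes it, in a way that depends only on the values of $h$ at $J$-switches.
Any $m\le r$ elements lie in some $D_J$ with $|J|\le m$, and if they lie in $D_{J'}$ we can choose $J\subseteq J'$.

Call a flip $h$ \emph{$J$-good} if it vanishes on the frozen switches and $\lambda_0+\delta h$ vanishes on all non-frozen checks with colour in $J$.
The zero flip is $\varnothing$-good.

\medskip\noindent\emph{Claim 1. If $J\subseteq J'\subsetneq K$ and $h$ is $J$-good, then some $J'$-good flip agrees with $h$ on the $J$-switches.}

Choose $l\notin J'$.
For every non-frozen check $(e,k)$ with $k\in J'\setminus J$ at which $\lambda_0+\delta h$ is $1$, change $h$ at $(e,\{k,l\})$.
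This proves the claim.

\medskip\noindent\emph{Claim 2. If $h,h'$ are $J$-good, $\vec a\in D_J$, and $P$ is one of $\vec P$, then $P(\hat h\vec a)\Leftrightarrow P(\hat h'\vec a)$.}

The flip $f=h+h'$ vanishes on the frozen switches, and $\delta f$ vanishes on all checks with colour in $J$.
Choose $l\notin J$, and change $f$ at $(u,l)$ for every point $u$ with $\sum_kf(u,k)=1$.
For each edge $e$, the colours $k$ with $\delta f(e,k)=1$ now form a subset of $K\setminus J$ that has even size, by \eqref{eq:sum}, and is empty if $e$ is frozen.
Using $(*)$ we achieve $\delta f=0$.
No frozen switch and no $J$-switch has been changed.
By \eqref{eq:iso}, $\hat f$ is an automorphism of $M_{\lambda_0}$ that fixes $\vec b$ and maps $\hat h\vec a$ to $\hat h'\vec a$.
This proves the claim.

\medskip
We define
\[
 P^\circ(\vec a)\ :\Longleftrightarrow\ P(\hat h\vec a),\qquad\text{where $|J|\le r$, $\vec a\in D_J$, and $h$ is $J$-good.}
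\]
Such an $h$ exists by Claim 1.
Given two choices $(J,h)$ and $(J',h')$, we have $|J\cup J'|\le2r<d$.
By Claim 1 we can make both flips $(J\cup J')$-good without changing the images of $\vec a$.
So by Claim 2 the definition does not depend on the choice.

\medskip\noindent\emph{Claim 3. The relation $P^\circ$ is internal.}

There are finitely many sets $J$, so it suffices to consider tuples from one $D_J$ with $|J|\le r$.
Let $\varphi(\vec x,\vec b)$ define $P$, and let $\rho,\Phi$ be given by Lemma~\ref{lem:local}.
By \eqref{eq:iso}, for every $J$-good $h$,
\begin{equation}\label{eq:circ}
 P^\circ(\vec a)\iff M_{\lambda_0+\delta h}\models\varphi(\vec a,\vec b).
\end{equation}
Choose $l\notin J$.
Let $h_0$ be zero if $l=1$, and otherwise let it be $1$ exactly at the switches $(e_i,\{1,l\})$ with $i\ge1$ standard and $e_i$ not frozen.
In $\lambda':=\lambda_0+\delta h_0$, the value $1$ on each of these edges has colour $l$.
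So $h_0$ is $J$-good.

Let $m_0\ge1$ be a standard number that exceeds all standard first coordinates of frozen points.
For standard $m\ge m_0$ let $h_m$ be $1$ exactly at the switches $((i,j),l)$ with $i\ge m$ and $j\ge1$ both standard.
Then $\delta h_m$ is $1$ exactly at the checks of colour $l$ whose edge has one end in this quadrant and one outside.
These edges are the $e_i$ with $i\ge m$ standard, and certain horizontal edges with an end in column $m$.
Thus $h_0+h_m$ is $J$-good.
Furthermore, on the edges without an end in column $m$, the function $\lambda'+\delta h_m$ agrees with the function $\mu_m$ that equals $\lambda'$ on $e_1,\dots,e_{m-1}$ and is $0$ elsewhere.
Each $\mu_m$ has finite support and is therefore internal.

Given $\vec a$, let $m(\vec a)$ be the least $m\ge m_0$ such that $N_\rho(\vec a,\vec b)$ does not meet column $m$.
This is an internal function of $\vec a$ with a fixed standard bound.
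By \eqref{eq:circ} and Lemma~\ref{lem:local},
\[
 P^\circ(\vec a)\iff\Phi\big(\vec a,\vec b,\ \mu_{m(\vec a)}|N_\rho(\vec a,\vec b)\big),
\]
which proves the claim.

\medskip
It remains to compare the two structures.
Let $\psi(\vec x)$ be a subformula of a schema of width at most $r$, with exactly the free variables $\vec x$.
We show by induction on $\psi$ that
\[
 (\NN,0,s,\vec P^\circ)\models\psi(\vec a)\iff(\NN,0,s,\vec P)\models\psi(\hat h\vec a)
\]
whenever $|J|\le r$, $\vec a\in D_J$ and $h$ is $J$-good.
For placeholders this is the definition.
Equations are preserved because $\hat h$ is an automorphism of $(\NN,0,s)$.
Connectives are immediate.

A formula $\exists y\,\chi(\vec x,y)$ has at most $r-1$ free variables, so we may shrink $J$ to size at most $r-1$.
Given a witness on either side, enlarge $J$ by at most one colour to a set $J'$ such that $D_{J'}$ contains the witness.
By Claim 1 there is a $J'$-good $h'$ with $\hat h'\vec a=\hat h\vec a$.
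As $\hat h'$ permutes $D_{J'}$, the induction hypothesis provides a witness on the other side.

For sentences we take $J=\varnothing$ and $h=0$.
\end{proof}

\section{Unrestricted induction and Skolemization}\label{sec:unrestricted}

We can now settle the conservativity problem for the rule $\mathrm{IND}^R$.
Call $L$ \emph{monadic} if every symbol of $L$ other than $s$ is a constant or a predicate symbol of arity at most one.

\begin{lemma}\label{lem:monadic}
Let $L$ be monadic and let $\chi$ be an $L$ sentence.
If $\IND{L}+\chi$ is consistent, then it has a countable uniformly finite model.
\end{lemma}

The proof is given in Appendix~\ref{sec:appendix}.
Its main concern is that $s$ need not be injective, so that a model may have finite sets $s^{-1}(a)$ of unbounded size.

\begin{theorem}\label{thm:main}
For a Skolem-free language $L\supseteq L_0$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
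\item $L$ is monadic.
\item For every $L$ theory $T$, the theories $\SA{L}+T+\IND{\sk^\omega(L)}$ and $T+\IND{L}$ prove the same $L$ sentences.
\item There is a finite set of sound schemata whose $L$ instances prove every $L$ sentence that is provable in $\SA{L}+\IND{\sk^\omega(L)}$.
\item There is a set of sound schemata of bounded width with this property.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i), and let $\varphi$ be an $L$ sentence with $T+\SkI(L)\vdash\varphi$.
Then there is a finite $T'\subseteq T$ such that $\chi:=\bigwedge T'\wedge\neg\varphi$ is inconsistent with $\SkI(L)$.
By Lemma~\ref{lem:monadic} and Proposition~\ref{pro:uf}, $\chi$ is inconsistent with $\IND{L}$.
This proves (ii).
Statement (ii) implies (iii), by taking the induction schema, and (iii) implies (iv).

Now suppose that $L$ is not monadic, and let $r$ be arbitrary.
Let $n$ and $M_{\lambda_0}$ be as in Section~\ref{sec:model}.
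The language $L$ contains a function symbol of positive arity other than $s$, or a predicate symbol of arity at least two.
Interpret one such symbol as $g$ of its first argument, or as the graph of $g$ in its first two arguments, respectively.
Interpret the other symbols of $L\setminus L_0$ as constantly $0$ or false.
This gives an $L$ structure $M$ with the same definable relations as $M_{\lambda_0}$.
By Proposition~\ref{pro:sound} it satisfies all $L$ instances of all sound schemata of width at most $r$.

Lemma~\ref{lem:interpret} provides $L$ formulas that define a model of $T_n$ in $M$.
Let $\tau_r$ be the $L$ sentence saying that the formulas for the function symbols define total functions and that the defined structure satisfies $T_n^0$.
Then $M\models\tau_r$.
In a model of $\SkI(L)+\tau_r$ there would be definable Skolem functions for \eqref{ax:total}.
We would obtain a model of $\skE(T_n^0)$ with full induction, contrary to the choice of $T_n^0$.
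So $\SkI(L)$ proves $\neg\tau_r$, while the sound schemata of width at most $r$ do not.
Hence (iv) fails.
\end{proof}

In particular, the answer to \cite[Question~4.14]{HV23} is negative.
This is so already for $L=\{0,s,g\}$ and $T=\varnothing$, and it remains so if $T$ is the complete theory of $(\mathbb N,0,s)$, which holds in $M_{\lambda_0}$.
By Theorem~\ref{thm:HV}(i), the system $\Sys+\mathrm{IND}^R$ refutes every $\tau_r$, whereas any finite set of sound schemata refutes only finitely many of them.

\section{Restricted induction and Skolemization}\label{sec:restricted}

Theorem~\ref{thm:HV}(ii) requires $\Gamma$ to be Skolem-free.
In this section we let the initial Skolem symbols occur in $\Gamma$, applied to arbitrary terms.

\begin{theorem}\label{thm:restricted}
Let $T$ be a theory whose language $L$ is Skolem-free, and let $L'=L(\skE(T))$.
\begin{enumerate}[label=(\roman*)]
\item If $T$ is $\forall_2$, then $\Sys+\GIND{\exists_1(L')}$ refutes $T$ if and only if $T+\IND{\exists_1(L)}$ is inconsistent. The same holds with $\forall_1$ in place of $\exists_1$.
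\item For arbitrary $T$ and $\Gamma=\Fm(L)\cup\exists_1(L')\cup\forall_1(L')$, the system $\Sys+\GIND{\Gamma}$ refutes $T$ if and only if $T+\IND{L}$ is inconsistent.
\item There is a finite $\forall_2$ theory $T$ such that $T+\IND{L}$ is consistent, although both $\Sys+\GIND{\exists_2(L')}$ and $\Sys+\GIND{\forall_2(L')}$ refute $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i) and (ii), inconsistency implies refutability by Theorem~\ref{thm:HV}(ii).
For the converses we take a countable model $M$ of the Skolem-free theory in question and expand it so that Lemma~\ref{lem:block} applies.

(i) Vacuous quantifiers contribute no symbols to $\skE(T)$, and we ignore them.
An axiom $\forall\vec y\,\exists\vec z\,A(\vec y,\vec z)$ with $A$ open then has the Skolem form $\forall\vec y\,A(\vec y,\vec f(\vec y))$.
Distinct formulas $\exists\vec z\,A$ yield disjoint tuples $\vec f$, because the first symbol is named after this formula and occurs in the names of the others.
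Let $F$ consist of these tuples, with $A_{\vec f}:=A$.
By Lemma~\ref{lem:forcing}, a generic $M_G$ satisfies $\IND{\exists_1(L')}$ or $\IND{\forall_1(L')}$, respectively.
It also satisfies the Skolem axioms of the symbols in $\vec f$, since their conclusions follow from $A(\vec y,\vec f(\vec y))$.
We interpret the remaining symbols of $\sk^\omega(L)$, stage by stage, by arbitrary Skolem functions.
The result satisfies $\SA{L}$.

(ii) Let $F$ and the $A_f$ be as in the proof of Proposition~\ref{pro:uf}.
By Lemma~\ref{lem:forcing}, a generic $M_G$ satisfies induction for $\exists_1(\sk(L))$ and $\forall_1(\sk(L))$.
Since Skolemization proceeds from the outside inwards, every initial Skolem symbol has the form $\mathfrak s_{Qx\,\psi(x,\vec t(\vec y))}$.
Here $Qx\,\psi(x,\vec v)$ is an $L$ formula with free variables $\vec v$, and the terms $\vec t$ are built from the free variables $\vec y$, symbols of $L$, and initial Skolem symbols of lower stage.
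By recursion on the stage, we interpret those of stage greater than one by
\[
 \mathfrak s_{Qx\,\psi(x,\vec t(\vec y))}(\vec y):=\mathfrak s_{Qx\,\psi(x,\vec v)}(\vec t(\vec y)).
\]
This satisfies their Skolem axioms.
Every $L'$ term now equals an $\sk(L)$ term, so $\IND{\Gamma}$ holds.
The remaining Skolem symbols are interpreted as in (i).

(iii) Let $r$ be at least the width of the induction schema, let $n=(2r+1)^2$, and take $T=T_n^0$.
By Lemma~\ref{lem:interpret} and Proposition~\ref{pro:sound}, $T+\IND{L}$ has a model.
The refutations exist by the choice of $T_n^0$ and Theorem~\ref{thm:HV}(iii).
\end{proof}

Open induction formulas behave differently from both cases.
They also settle \cite[Question~5.24]{HV23}.
For the Skolemized input, and expressed in terms of refutations by \cite[Proposition~5.4]{HV23}, that question asks whether $\Sys+\GIND{\Gamma}$ refutes $T$ exactly if $\SA{L'}+\skE(T)+\IND{\Gamma}$ is inconsistent.

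\begin{proposition}\label{pro:open}
We keep the notation of Theorem~\ref{thm:restricted}.
\begin{enumerate}[label=(\roman*)]
\item There is a finite $\forall_2$ theory $T$ such that $T+\IND{\Open(L)}$ is consistent and $\Sys+\GIND{\Open(L')}$ refutes $T$.
\item There is a finite theory $T$ such that $\SA{L'}+\skE(T)+\IND{\Open(L')}$ is inconsistent and $\Sys+\GIND{\Open(L')}$ does not refute $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L=\{0,s,c,P,R\}$ and $E(x,y):=R(x,y)\wedge P(y)$.
Let $W$ consist of the universal closures of
\begin{gather*}
 R(x,y)\wedge R(x,y')\to y=y',\qquad E(0,0),\\
 E(x,y)\to E(sx,ssy),\qquad\neg E(c,y).
\end{gather*}
If a function $f$ satisfies $\exists y\,E(x,y)\to E(x,f(x))$, then induction on $E(x,f(x))$ refutes $W$.

Let $M$ be the disjoint union of $\mathbb N$ and $\mathbb Z$ with the usual successor and $c\in\mathbb Z$.
Let $P$ consist of the even elements of both parts.
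Let $R$ be the graph of a function that doubles the elements of $\mathbb N$ and maps $\mathbb Z$ bijectively onto the odd elements of $\mathbb N$.
Then $M\models W$.
By inspection of the atoms, a set defined by an open formula with parameters differs only finitely from one of $\varnothing$, $P$, $M\setminus P$ and $M$.
If it contains $0$ and is closed under $s$, then it is cofinite and hence equal to $M$.
So $M\models\IND{\Open(L)}$.

For (i) take $T=W+\forall x\,\exists y\,R(x,y)$.
This theory holds in $M$.
Its Skolem function has the above property, so Theorem~\ref{thm:HV}(iii) applies.

For (ii) take $T=W+\forall x(x=x\vee\exists y\,E(x,y))$.
The above property is the Skolem axiom of the initial Skolem symbol $f$, which gives the inconsistency.
On the other hand, $M$ satisfies $\skE(T)+\IND{\Open(L')}$ when $f$ is constantly $0$.
The rule introduces only constants $\mathfrak s_{\forall x(\gamma(x,\vec t)\to\gamma(sx,\vec t))}$.
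Interpret them, stage by stage, so as to satisfy their Skolem axioms.
Then every derivable clause is true, so there is no refutation.
\end{proof}

Thus the equivalence in Theorem~\ref{thm:restricted}(i), stated for $\exists_k$ or for $\forall_k$, holds for all $\forall_2$ theories if and only if $k=1$.

\section{Conclusion and Future Work}

We have determined when Skolem symbols strengthen induction.
The unrestricted rule is conservative over Skolem-free induction in monadic languages, and in every other language it exceeds each finite set of sound schemata (see Theorem~\ref{thm:main}).
For the restricted rule with initial Skolem symbols, the prover first goes beyond Skolem-free induction at two blocks of quantifiers (see Theorem~\ref{thm:restricted}).
In particular, independence results for $\exists_1$ or $\forall_1$ induction carry over to provers using the corresponding rule on any $\forall_2$ problem, whatever the arities of its Skolem functions.

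For open induction formulas, and for $\exists_1$ or $\forall_1$ formulas over inputs beyond $\forall_2$, our results give only upper bounds.
It would be interesting to describe these cases exactly, and to find the classification for induction over lists and trees.

\appendix
\section{Appendix}\label{sec:appendix}

Here we prove Lemma~\ref{lem:monadic}.
We may assume that $L$ is finite, since symbols outside $L_0$ that do not occur in $\chi$ can be interpreted afterwards as $0$ or as false.

We call $b$ a \emph{child} of $a$ if $sb=a$.
The \emph{tree} of $b$ consists of all $x$ with $s^mx=b$ for some $m\ge0$.
An element $b$ is \emph{cyclic} if $s^mb=b$ for some $m\ge1$.
An element has at most one cyclic child, and at most two of its children lie on any given forward orbit $\{s^mx\mid m\ge0\}$.

Let $\DD$ be the least set of formulas in the variable $x$ that contains the nullary predicates, $P(x)$ for unary predicates $P$, $x=c$ for constants $c$, and $s^mx=x$ for all $m$, and that is closed under connectives and under
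\[
 \psi(x)\ \longmapsto\ \exists^{\ge t}y\,(sy=x\wedge\psi(y)).
\]
The $\DD$-type of a non-cyclic element depends only on the isomorphism type of its tree.
We begin with a quantifier elimination of a standard kind.

\begin{lemma}\label{lem:qe}
Every $L$ formula is logically equivalent to a Boolean combination of equations $s^ix=s^jy$, formulas $\psi(s^ix)$, and sentences $\exists^{\ge t}x\,\psi(x)$, where $\psi\in\DD$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be $\omega$-saturated structures that agree on these sentences.
By compactness it suffices to show that the pairs of tuples $\vec a\in A$, $\vec b\in B$ that agree on the listed formulas form a back-and-forth system.
Such a pair induces a bijection $\pi\colon s^ia_k\mapsto s^ib_k$ between the forward closures $A_0$ and $B_0$, which commutes with $s$ and preserves $\DD$-types.
In particular it preserves unnested atoms.

Counting all infinite cardinals as equal, saturation implies that a $\DD$-type has equally many realizations in $A$ and in $B$.
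It also has equally many realizations among the children of two elements of the same $\DD$-type.

Let $a\in A\setminus A_0$.
If the orbit of $a$ meets $A_0$, then by proceeding one element at a time we may assume $sa\in A_0$.
Only finitely many children of $sa$ lie in $A_0$, and $\pi$ maps them onto the children of $\pi(sa)$ in $B_0$.
So $\pi(sa)$ has a child $b\notin B_0$ of the $\DD$-type of $a$, and we match $a$ with $b$.

Otherwise fix $m$.
As $s^ma\notin A_0$, some $b'$ outside $\{s^ib_k\mid i\le2m\}$ has the $\DD$-type of $s^ma$.
Passing to suitable children $m$ times, we find a $b$ with $s^mb=b'$ such that $s^ib$ and $s^ia$ have the same $\DD$-type for $i\le m$.
By the choice of $b'$ we have $s^ib\ne s^jb_k$ for $i,j\le m$.
By saturation a single $b$ has these types and inequations for all $m$.
The equations $s^ia=s^ja$ are determined by the $\DD$-types, so we can match $a$ with $b$.
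The other direction is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monadic}]
Let $M$ be a countable model of $\IND{L}+\chi$.
By Lemma~\ref{lem:qe}, $\chi$ is a Boolean combination of counting sentences about a finite set $\Delta\subseteq\DD$.
We may assume that $\Delta$ contains the formulas from which its members are built, and all $P(x)$ and $x=c$.
Let $t\ge2$ bound all the thresholds involved.

The \emph{kind} of an element of $M$ is its $\Delta$-type.
An element is \emph{rare} if its kind has fewer than $t$ realizations.
There are finitely many rare elements, and they include the constants.
An element is \emph{clean} if it is not cyclic and its tree contains no rare element.
A kind is \emph{abundant at $a$} if $a$ has at least $t$ children of this kind.

We extend $M$ to a countable structure $M^*$ in $\omega$ rounds, in which every old or new element is treated once.
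Every element has an \emph{origin} in $M$, and the elements of $M$ are their own origins.
To treat $a$, take each clean $b\in M$ whose kind is abundant at the origin of $a$, and add infinitely many copies of the tree of $b$ in $M$, making the copies of $b$ children of $a$.
The origin of a new element is the element of which it is a copy, and it inherits its predicates from there.
Every new element has a clean origin, and in $M^*$ its tree is isomorphic to that of its origin.

\emph{The sentence $\chi$.}
By induction on $\psi\in\Delta$, an element satisfies $\psi$ in $M^*$ exactly if its origin does in $M$.
Atoms are preserved because no constant and no cyclic element is copied.
Counting formulas are preserved because the additional children have kinds that were already abundant.
Only kinds with at least $t$ realizations acquire new ones, so $M^*\models\chi$.

\emph{Induction.}
Every $\psi\in\DD$, evaluated in $M^*$, defines on $M$ a set that is definable in $M$.
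This follows by induction on $\psi$, since the number of new children of $a\in M$ that satisfy a given $\DD$ formula depends only on which kinds are abundant at $a$.

Let $X$ be definable in $M^*$ with parameters, contain $0$, and be closed under $s$.
By Lemma~\ref{lem:qe}, it is defined by a Boolean combination of formulas $\psi(s^ix)$ and $s^ix=b$.
Hence $X\cap M$ is definable in $M$, and so $M\subseteq X$.

Let $y$ be a new element with origin $y_0$.
By induction in $M$, every element other than $0$ has a child.
As $y_0$ is clean, there are distinct $y_0,y_1,\ldots\in M$ with $sy_{m+1}=y_m$.
Let $y'_m$ be the copy of $y_m$ with $s^my'_m=y$.
For large $m$, the elements $y_m$ and $y'_m$ agree on the formulas $\psi(s^ix)$ in the definition of $X$, and both falsify its equations $s^ix=b$.
Thus $y'_m\in X$, and therefore $y\in X$.

\emph{Uniform finiteness.}
Call two non-cyclic children of the same element \emph{twins} if their trees in $M^*$ are isomorphic.
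Exchanging the trees of two twins is an automorphism.
A child of $a$ has infinitely many twins unless it corresponds to a child of the origin of $a$ that is not clean or whose kind is not abundant there.
Each unclean child is cyclic or lies on the orbit of a rare element.
Hence the number of children of $a$ with only finitely many twins is bounded independently of $a$.

By Lemma~\ref{lem:qe} and disjunctive normal form, it suffices to bound the size of a finite set $Y$ defined by a fixed conjunction of a parameter-free formula $\xi(x)$ with equations and inequations between terms $s^ix$, $i\le m$, and parameters.
If an equation is present, then $|s^m(Y)|\le1$.
Otherwise $s^m(\xi(M^*))$ includes $s^m(Y)$ and exceeds it by finitely many elements.
So it is finite, and its size bounds $|s^m(Y)|$ independently of the parameters.

Each $s^j(Y)$ is finite and invariant under the automorphisms that fix the parameters.
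So each of its elements has a parameter in its tree or has only finitely many twins.
Every element has boundedly many children of these two sorts.
Thus $|s^j(Y)|\le C\,|s^{j+1}(Y)|$ for a constant $C$ independent of the parameters, and this bounds $|Y|$.
\end{proof}

\end{document}
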